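\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\ld}{\log\det}

\begin{document}

\title{Exact Mutual Information and Density of States\\ of Rayleigh Multipath Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mutual information of a time varying multipath channel, or of Wyner's cellular uplink with fading, is determined by the limiting spectrum of a random band matrix. Finding this spectrum at a fixed bandwidth is a long-standing problem, whose known Rayleigh solution covers two diagonals. It is solved here for every bandwidth, when the coefficients are independent Rayleigh variables of equal variance and both ends of the link have the same number of antennas. The stationary law of the matrix process that Hachem, Hardy and Shamai attach to the channel is found explicitly. This gives the mutual information at every Signal to Noise Ratio (SNR), as well as the density of states, through finite matrices of one-dimensional integrals. The large SNR offset is shown to be an average over a discrete log-gas. With one antenna it reduces to values of the Riemann zeta function, and it equals $\zeta(3)/\zeta(2)-\gamma$ for three taps.
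\end{abstract}

{\bf Keywords:} Density of states, Ergodic Jacobi operators, Random band matrices, Rayleigh fading, Shannon's mutual information, Wyner model.

\section{Introduction}

Consider the channel
\begin{equation}\label{model}
y_t=\sum_{\ell=0}^L c_{t,\ell}\,s_{t-\ell}+v_t,\qquad t\in\mathbb Z,
\end{equation}
with input $s_t$, output $y_t$, additive noise $v_t$, and random coefficients $c_{t,\ell}$ known to the receiver. When $t$ is the time, this is a time and frequency selective link with $L+1$ taps. When $t$ labels base stations on a line, it is the uplink of Wyner's cellular model \cite{Wyner}. In both cases, the mutual information per component at SNR $\rho$ is
\begin{equation}\label{shannon}
\cI_\rho=\int\log(1+\rho\lambda)\,\mu(d\lambda),
\end{equation}
where $\mu$ is the limiting eigenvalue distribution, or density of states, of $HH^*$, and $H$ is the band matrix of the channel.

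Random matrix theory identifies $\mu$ when the band becomes wide \cite{HMP}. At a fixed bandwidth much less is known, even for independent Rayleigh coefficients. The case of two scalar taps of equal power was solved by Narula \cite{Narula}, and is equivalent to a disordered chain of Dyson \cite{Dyson}. For three taps, Somekh and Shamai \cite{SS} obtained bounds. Somekh, Simeone, Zaidel, Poor and Shamai \cite{SSZPS} then put forward the computation of $\mu$, or of $\cI_\rho$, as an open problem.

Later work gave representations that hold in great generality. Levy, Zeitouni and Shamai \cite{LZS} expressed $\cI_\rho$ through a Lyapunov exponent, see also \cite{LSSZ}. Hachem, Hardy and Shamai \cite{HHS} expressed it through the stationary solution of a random matrix recursion. In these results the exponent, or the stationary law, remains to be bounded or simulated. The large SNR analysis of \cite{HHS} also leaves aside the case where input and output have the same dimension, which contains all single antenna channels.

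In this paper we compute the stationary law for independent Rayleigh taps of equal power, for any $L$ and any number $R$ of antennas at both ends. Formulas for $\cI_\rho$, for $\mu$ and for the large SNR offset follow. For instance, with three scalar taps of unit variance, which is Wyner's original geometry with equal gains, we find
\begin{equation}\label{three}
\cI_\rho=\log\rho-\gamma+\frac12\,
\frac{m_{0,0}\,m_{1,2}-m_{1,0}\,m_{0,2}}{m_{0,0}\,m_{1,1}-m_{1,0}\,m_{0,1}},
\qquad
m_{j,k}=\int_0^\infty u^j\log^k\Bigl(1+\frac1u\Bigr)\frac{e^{-u/\rho}}{1+u}\,du,
\end{equation}
where $\gamma$ is Euler's constant, and $\cI_\rho-\log\rho\to\zeta(3)/\zeta(2)-\gamma$ as $\rho\to\infty$.

The difficulty is that a band matrix with $L\ge2$ has no unitary symmetry mixing different times, so the recursion does not reduce to one on eigenvalues. The stationary law is indeed not unitarily invariant. Its density contains $L$ determinants, one for each symbol in the channel memory, and one step of the recursion shifts this list by one place.

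\paragraph*{Organisation of the paper.} Section~\ref{sec:results} describes the model, states the results and relates them to earlier work. Section~\ref{sec:num} evaluates the offset for short channels and compares it with a bound valid for every Doppler spectrum. The proofs occupy Sections~\ref{sec:proof1} to~\ref{sec:proof4}.

\section{Problem description and statement of the results}\label{sec:results}

\subsection{The model}

Fix integers $R,L\ge1$ and put $n:=RL$. In \eqref{model}, the sequences $(s_t)$ and $(v_t)$ are i.i.d.\ with laws $\CN(0,I_R)$ and $\CN(0,\rho^{-1}I_R)$, and the input, the noise and the channel are independent. Except in Proposition~\ref{prop:doppler}, we work under the following assumption.

\begin{assumption}\label{ass}
The $c_{t,\ell}$ are $R\times R$ matrices, and all their entries are independent with law $\CN(0,1)$.
\end{assumption}

In the cellular reading, each cell has $R$ users and a base station with $R$ antennas, which hears $L+1$ cells with the same mean gain.

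Set $h_t:=[\,c_{t,L}\ \cdots\ c_{t,0}\,]\in\CC^{R\times(n+R)}$. Let $H_M$ be the $MR\times(M+L)R$ matrix whose block row $t\in\{1,\dots,M\}$ carries $h_t$ in the block columns $t,\dots,t+L$, with zeros elsewhere. The mutual information per component, in nats, is
\[
\cI_\rho:=\lim_{M\to\infty}\frac1{MR}\,\EE\ld(I+\rho H_M^*H_M).
\]
For every stationary ergodic channel with finite second moments, this limit exists, the eigenvalue distribution of $H_MH_M^*$ converges almost surely to a deterministic probability measure $\mu$, and \eqref{shannon} holds \cite[Section 2]{HHS}.

We write $\cH_n^{++}$ for the cone of positive definite $n\times n$ matrices, $\Delta(u):=\prod_{i<j}(u_j-u_i)$ for the Vandermonde determinant, and $\psi:=\Gamma'/\Gamma$. For $0\le i\le L$, the orthogonal projector on the first $iR$ coordinates is denoted by $P_i$, whatever the ambient dimension. Finally,
\[
\psi_R:=\frac1R\sum_{b=1}^R\psi(b),\qquad\text{so that }\psi_1=-\gamma .
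\]

\subsection{Mutual information and statement of the main result}

Cut the time axis into groups of $L$ instants. The outputs of group $j$ depend on the inputs of groups $j-1$ and $j$ through two $n\times n$ block triangular matrices $F_j$ and $G_j$. By \cite[Theorem 1(a)]{HHS}, there is a stationary $\cH_n^{++}$-valued process, unique in law, such that
\begin{equation}\label{W}
W_j=\Bigl(I+\rho\,G_j^*\bigl(I+\rho F_jW_{j-1}F_j^*\bigr)^{-1}G_j\Bigr)^{-1}.
\end{equation}
The matrix $W_j$ is the error covariance of the last $L$ input symbols given the outputs observed so far, the oldest symbol being listed first.

For $z>0$ and integers $j,k\ge0$, define
\begin{equation}\label{moments}
m_{j,k}(z):=\int_0^\infty u^j\log^k\Bigl(1+\frac1u\Bigr)\frac{e^{-zu}}{(1+u)^R}\,du .
\end{equation}
Consider the two $n\times n$ matrices
\[
A(z):=\bigl[m_{j+b,\,k}(z)\bigr],\qquad A^+(z):=\bigl[m_{j+b,\,k+1}(z)\bigr].
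\]
Their rows are indexed by $0\le j<n$, and their columns by the pairs $(b,k)$ with $0\le b<R$ and $0\le k<L$.

\begin{theorem}[Exact solution of the Rayleigh channel]\label{th:main}
Let Assumption~\ref{ass} hold and let $\rho>0$.
\begin{itemize}
\item[(a)] The function
\begin{equation}\label{nu}
V\longmapsto e^{-\tr V/\rho}\prod_{i=1}^L\det(V+P_i)^{-R}
\end{equation}
is integrable on $\cH_n^{++}$. Let $\nu_\rho$ be the probability measure with density proportional to it. Under $\nu_\rho$, the joint density of the eigenvalues $u_1,\dots,u_n$ is a constant multiple of
\begin{equation}\label{eig}
\Delta(u)\,\det\Bigl[u_i^{\,b}\log^k\Bigl(1+\frac1{u_i}\Bigr)\Bigr]_{i,(b,k)}\ \prod_{i=1}^n\frac{e^{-u_i/\rho}}{(1+u_i)^R}.
\end{equation}
\item[(b)] The matrix $W_0^{-1}-I$ has law $\nu_\rho$.
\item[(c)] The matrix $A(1/\rho)$ is invertible, and
\begin{equation}\label{main}
\cI_\rho=\log\rho+\psi_R+\frac1n\tr\bigl(A(1/\rho)^{-1}A^+(1/\rho)\bigr).
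\end{equation}
\end{itemize}
\end{theorem}

Theorem~\ref{th:main} is proved in Section~\ref{sec:proof1}.

\begin{remark}
When $R=1$, the first $L-1$ columns of $A^+$ are the last $L-1$ columns of $A$. By Cramer's rule, the trace in \eqref{main} is then $\det\widetilde A/\det A$, where $\widetilde A$ is $A$ with its last column replaced by $(m_{j,L})_j$. For $L=2$ this gives \eqref{three}.
\end{remark}

\subsection{The density of states}

For $\lambda>0$, define $m_{j,k}(-\lambda)$ by \eqref{moments} with $z=-\lambda$, the integral being taken along the ray $\arg u=-3\pi/4$ with the principal logarithm. These integrals converge absolutely, and they define $A(-\lambda)$ and $A^+(-\lambda)$.

\begin{theorem}[The limiting spectrum]\label{th:dos}
Under Assumption~\ref{ass}, the measure $\mu$ has no atom, and it has a real analytic density on $(0,\infty)$. For $\lambda>0$,
\begin{equation}\label{ids}
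\mu([0,\lambda])=\frac1{n\pi}\,\im\tr\bigl(A(-\lambda)^{-1}A^+(-\lambda)\bigr).
\end{equation}
The zeros of $\det A(-\lambda)$, if any, are isolated, and the right hand side extends analytically across them.
\end{theorem}

\subsection{The large SNR regime}

Put $m:=\lfloor n/2\rfloor$. Let $x_1<\dots<x_m$ be random positive integers whose joint law is proportional to
\begin{equation}\label{gas}
\Delta(x)^2\prod_{i=1}^m w(x_i),\qquad w(x):=\bigl(x(x+1)\cdots(x+R-1)\bigr)^{-L}.
\end{equation}
The total weight is finite because $2m\le n$.

\begin{theorem}[The offset]\label{th:snr}
Under Assumption~\ref{ass}, we have $\cI_\rho=\log\rho+\kappa_\infty+o(1)$ as $\rho\to\infty$, where
\begin{equation}\label{kappa}
\kappa_\infty=\psi_R+\frac1R\,\EE\sum_{i=1}^m\sum_{b=0}^{R-1}\frac1{x_i+b}.
\end{equation}
The remainder is $O(\rho^{-3/4})$ if $n$ is even and $O(1/\log\rho)$ if $n$ is odd. When $R=1$,
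\begin{equation}\label{zeta}
\kappa_\infty=-\gamma+\tr\Bigl(\bigl[\zeta(L-i-j)\bigr]^{-1}\bigl[\zeta(L+1-i-j)\bigr]\Bigr),
\end{equation}
where both matrices are indexed by $0\le i,j<\lfloor L/2\rfloor$.
\end{theorem}

Theorems~\ref{th:dos} and~\ref{th:snr} are proved in Sections~\ref{sec:proof2} and~\ref{sec:proof3}.

\subsection{Connection to previous results}

For $R=L=1$, the density \eqref{nu} is $e^{-v/\rho}/(1+v)$, the law found in \cite{Dyson,Narula}. For $L=1$ and any $R$, it is a matrix Kummer density. Its invariance can then be deduced from the independence property of Kummer and Wishart matrices \cite{KP}, whose scalar version is due to Hamza and Vallois \cite{HV}. Grabsch and Texier \cite{GT} solved a related isotropic model in continuous space, also by finding a stationary matrix law and reducing the density of states to determinants. These works are the closest to ours. To our knowledge, the law \eqref{nu} and the formulas \eqref{main}, \eqref{ids} and \eqref{kappa} are new for $L\ge2$.

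The identity \eqref{thouless} below is a form of the Thouless formula, which was brought to this problem in \cite{LZS}. Hankel determinants of zeta values, and their expansion as sums of the type \eqref{gas}, were studied by Monien \cite{Monien}.

\section{Numerical illustrations}\label{sec:num}

\paragraph{Illustration of Theorem~\ref{th:snr}.} Take $R=1$ and write $\zeta_k:=\zeta(k)$. The last column of the following table is the offset of the channel normalized to unit total power.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|r|r}
L&\kappa_\infty+\gamma&\kappa_\infty&\kappa_\infty-\log(L+1)\\\hline
1&0&-0.5772&-1.2704\\
2&\zeta_3/\zeta_2&0.1535&-0.9451\\
3&\zeta_4/\zeta_3&0.3232&-1.0631\\
4&(\zeta_2\zeta_5-\zeta_3\zeta_4)/(\zeta_2\zeta_4-\zeta_3^2)&0.6293&-0.9802\\
5&(\zeta_3\zeta_6-\zeta_4\zeta_5)/(\zeta_3\zeta_5-\zeta_4^2)&0.7639&-1.0279
\end{array}
\]
The normalized values alternate around $-1$, the offset of the Marchenko--Pastur law. When the three taps of the case $L=2$ all equal one, the offset is zero. Rayleigh fading therefore raises the large SNR rate of this Wyner model by $0.1535$ nats per cell.

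The line $L=2$ can be checked by another route. Along a solution of $\sum_\ell c_{t,\ell}s_{t-\ell}=0$, the ratio $r=|s_t/s_{t-1}|^2$ evolves in law as $r\mapsto(1+1/r)|g|^2/|g'|^2$, with $g,g'$ independent $\CN(0,1)$ variables. This chain has the invariant density $\log(1+r)/(\zeta_2\,r(1+r))$, a special case of \cite{ALP}. Twice the top Lyapunov exponent is thus $\EE\log r=\zeta_3/\zeta_2$, as the Thouless formula requires.

\paragraph{The effect of the Doppler spread.} Assumption~\ref{ass} describes fading without memory. At the other extreme, a time invariant Rayleigh channel of unit total power has the mean mutual information $\EE\log(1+\rho|g|^2)$, whatever its power delay profile. The influence of the Doppler spread is among the questions raised in \cite{HHS}. The next statement shows that time variation never helps.

\begin{proposition}[arbitrary Doppler spectra and profiles]\label{prop:doppler}
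Let $R=1$. Assume that the $L+1$ processes $(c_{t,\ell})_{t\in\mathbb Z}$ are independent, centered, circular Gaussian, stationary and ergodic, with $\sum_\ell\EE|c_{0,\ell}|^2=1$. Then, for every $\rho>0$,
\[
\cI_\rho\le\EE\log(1+\rho|g|^2),\qquad g\sim\CN(0,1).
\]
\end{proposition}

Theorem~\ref{th:main} gives the exact gap to this bound for memoryless fading with a flat profile. At large SNR the gap is $\log2$ for two taps, and $\log3-\zeta_3/\zeta_2\approx0.368$ nats for three.

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof1}

\subsection{Preparation}

We advance the recursion \eqref{W} one instant at a time. Given $V\in\cH_n^{++}$ and $h\in\CC^{R\times(n+R)}$, set
\begin{equation}\label{step}
Y:=\begin{bmatrix}V&0\\0&0_R\end{bmatrix}+\rho\,h^*h
=:\begin{bmatrix}X&C\\C^*&Y'\end{bmatrix},
\qquad
V':=Y'-C^*(I+X)^{-1}C,
\end{equation}
where $X$ is $R\times R$ and $Y'$ is $n\times n$. The matrix $Y$ accounts for a new symbol and a new observation, and $V'$ results from eliminating the oldest symbol.

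Let $D$ be the bottom right $R\times R$ block of $Y$. Split $\sqrt\rho\,h=[\,h'\ h''\,]$ with $h''$ square, and assume $h''$ invertible. Then $D=h''^*h''$, and the Schur complement of $D$ in $Y$ is $V$. Computing $\det(Y+P_i)$ from each of the two corners gives
\begin{equation}\label{two}
\det D\,\det(V+P_i)=\det(Y+P_i)=\det(I+X)\,\det(V'+P_{i-1}),\qquad 1\le i\le L.
\end{equation}

Starting from $V_0$ and using $h_1,h_2,\dots$ in turn, we obtain sequences $(V_t)$ and $(X_t)$. They describe the block Gaussian elimination of $I+(V_0\oplus0)+\rho H_M^*H_M$. Indeed, only $V_0$ and $h_1$ contribute to the first block row of this matrix apart from the identity. The first pivot is $I+X_1$, and its Schur complement has the same form, with $V_1$ and $h_2,\dots,h_M$. Hence
\begin{equation}\label{pivots}
\ld\bigl(I+(V_0\oplus0)+\rho H_M^*H_M\bigr)=\sum_{t=1}^M\ld(I+X_t)+\ld(I+V_M).
\end{equation}

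We also need a classical integral. Let $\delta_k(\Theta)$ be the bottom right $k\times k$ minor of a matrix $\Theta$, with $\delta_0:=1$. Let $\Theta\in\cH_n^{++}$ have distinct eigenvalues $\theta_1,\dots,\theta_n$, let $\sigma_1,\dots,\sigma_n$ be distinct reals, and put $\sigma_{n+1}:=-1$. The Gelfand--Naimark formula (\cite{GN}, see also \cite[Chapter IV, \S5]{Helgason}) states that
\begin{equation}\label{GN}
\int_{U(n)}\prod_{k=1}^n\delta_k(U\Theta U^*)^{\sigma_k-\sigma_{k+1}-1}\,dU
=\Bigl(\prod_{j=0}^{n-1}j!\Bigr)\frac{\det[\theta_i^{\sigma_j}]}{\Delta(\theta)\,\Delta(\sigma)},
\end{equation}
where $dU$ is the Haar probability measure.

\subsection{Proof of Theorem~\ref{th:main}(a)}

Put $\Theta:=V(I+V)^{-1}=I-(I+V)^{-1}$, whose eigenvalues are $\theta_i=u_i/(1+u_i)$. With $Q:=I-P_i$, we have
\[
\det(V+P_i)=\det(I+V)\,\det\bigl(I-Q(I+V)^{-1}Q\bigr)=\det(I+V)\,\delta_{n-iR}(\Theta).
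\]
The function \eqref{nu} is therefore equal to
\[
e^{-\tr V/\rho}\,\det(I+V)^{-n}\prod_{i=1}^{L-1}\delta_{iR}(\Theta)^{-R}.
\]
The last product is the integrand of \eqref{GN} when $\sigma$ consists of $L$ consecutive copies of $(R-1,R-2,\dots,0)$. The left hand side of \eqref{GN} is continuous in $\sigma$. As $\sigma$ tends to this point, $\det[\theta_i^{\sigma_j}]/\Delta(\sigma)$ tends to a nonzero constant times $\det[\theta_i^b\log^k\theta_i]_{i,(b,k)}$.

In spectral coordinates, the Lebesgue measure is proportional to $\Delta(u)^2\,du\,dU$. Moreover $\Delta(\theta)=\Delta(u)\prod_i(1+u_i)^{-(n-1)}$. Integrating out $U$ thus leaves a constant multiple of
\begin{equation}\label{eig2}
\Delta(u)\,\det\bigl[\theta_i^b\log^k\theta_i\bigr]_{i,(b,k)}\prod_{i=1}^n\frac{e^{-u_i/\rho}}{1+u_i}.
\end{equation}
This function is integrable on $(0,\infty)^n$, so \eqref{nu} is integrable by Tonelli's theorem. The families $\theta^b/(1+u)$ and $u^b/(1+u)^R$, $0\le b<R$, span the same space, and $\log\theta=-\log(1+1/u)$. Hence \eqref{eig2} is a constant multiple of \eqref{eig}. \qed

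\medskip
It follows from \eqref{eig} that $\ld V$ and $\ld(I+V)$ are integrable under $\nu_\rho$. So is each $\ld(V+P_i)$, which lies between them.

\subsection{Proof of Theorem~\ref{th:main}(b)}

The main step is the following lemma.

\begin{lemma}\label{lem:inv}
If $V$ has law $\nu_\rho$ and $h$ is independent of $V$ with i.i.d.\ $\CN(0,1)$ entries, then the matrix $V'$ of \eqref{step} has law $\nu_\rho$.
\end{lemma}

\begin{proof}
Constants depending only on $R$, $L$ and $\rho$ are omitted from the densities.

\emph{The law of $Y$.} The matrix $D=h''^*h''$ is a square complex Wishart matrix, with density $e^{-\tr D/\rho}$ on $\cH_R^{++}$. Given $h''$, the $n$ columns of $B:=h''^*h'$ are independent with law $\CN(0,\rho D)$. So $B$ has the conditional density
\[
(\det D)^{-n}\exp\bigl(-\tr(B^*D^{-1}B)/\rho\bigr).
\]
We have
\[
Y=\begin{bmatrix}V+B^*D^{-1}B&B^*\\B&D\end{bmatrix},
\]
and $(V,B,D)\mapsto Y$ is a bijection onto $\cH_{n+R}^{++}$ with Jacobian one. The three exponential factors combine into $e^{-\tr Y/\rho}$. By the first equality in \eqref{two},
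\[
(\det D)^{-n}\prod_{i=1}^L\det(V+P_i)^{-R}=(\det D)^{RL-n}\prod_{i=1}^L\det(Y+P_i)^{-R}.
\]
Since $n=RL$, the density of $Y$ on $\cH_{n+R}^{++}$ is
\begin{equation}\label{lawY}
e^{-\tr Y/\rho}\prod_{i=1}^L\det(Y+P_i)^{-R}.
\end{equation}

\emph{The law of $V'$.} Put $S:=(I+X)^{-1/2}C$, so that $Y'=V'+S^*S$. In the coordinates $(X,S,V')$,
\[
dY=\det(I+X)^n\,dX\,dS\,dV'.
\]
By the second equality in \eqref{two}, the product in \eqref{lawY} equals $\det(I+X)^{-n}\prod_{i=0}^{L-1}\det(V'+P_i)^{-R}$. The powers of $\det(I+X)$ cancel.

We next describe the domain. The matrix $Y$ is positive definite if and only if $Y+P_1$ is positive definite and the top left $R\times R$ block of $(Y+P_1)^{-1}$ is less than $I$. The first condition means that $I+X>0$ and $V'>0$. The block in the second condition is
\[
(I+X)^{-1/2}\bigl(I+SV'^{-1}S^*\bigr)(I+X)^{-1/2}.
\]
The domain is therefore given by $V'>0$ and $X^\circ:=X-SV'^{-1}S^*>0$, with $S\in\CC^{R\times n}$ arbitrary.

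Finally, $\tr Y=\tr X^\circ+\tr\bigl(S(I+V'^{-1})S^*\bigr)+\tr V'$. Thus $(X^\circ,S,V')$ has the density
\[
e^{-\tr X^\circ/\rho}\ \exp\bigl(-\tr(S(I+V'^{-1})S^*)/\rho\bigr)\ e^{-\tr V'/\rho}\prod_{i=0}^{L-1}\det(V'+P_i)^{-R}.
\]
The integral over $X^\circ$ is a constant. The Gaussian integral over the $R$ rows of $S$ gives
\[
\det(I+V'^{-1})^{-R}=\det(V'+P_0)^{R}\,\det(V'+P_L)^{-R}.
\]
This removes the factor $i=0$ and supplies the factor $i=L$, which leaves \eqref{nu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
By Lemma~\ref{lem:inv} and Kolmogorov's extension theorem, there is a stationary process $(h_t,V_t)_{t\in\mathbb Z}$ obeying \eqref{step} with $V_t\sim\nu_\rho$. Performing $L$ consecutive steps from a state $V$ amounts to eliminating the first $n$ coordinates of
\[
\begin{bmatrix}I+V&0\\0&I\end{bmatrix}+\rho\begin{bmatrix}F^*\\G^*\end{bmatrix}\begin{bmatrix}F&G\end{bmatrix},
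\]
where $F$ and $G$ are the matrices of the corresponding group of instants. By Woodbury's identity, the Schur complement is $I+\rho G^*(I+\rho F(I+V)^{-1}F^*)^{-1}G$. Hence $(I+V_t)^{-1}$, sampled at the end of each group, is a stationary solution of \eqref{W}. The uniqueness of this solution concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(c)}

Let $V_0\sim\nu_\rho$ be independent of $(h_t)_{t\ge1}$, so that every $V_t$ has law $\nu_\rho$. For positive semidefinite matrices $K$ and $K'$,
\[
0\le\ld(I+K+K')-\ld(I+K)\le\ld(I+K').
\]
Apply this with $K=\rho H_M^*H_M$ and $K'=V_0\oplus0$, and take expectations in \eqref{pivots}. We get
\[
0\le\EE\ld(I+\rho H_M^*H_M)-M\,\EE\ld(I+X_1)\le\EE\ld(I+V_0).
\]
Therefore $R\,\cI_\rho=\EE\ld(I+X_1)$.

Now take the expected logarithm of \eqref{two} and sum over $1\le i\le L$. Since $V$ and $V'$ have the same law, the sum telescopes:
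\[
n\,\cI_\rho=L\,\EE\ld D+\EE\ld(I+V)-\EE\ld V.
\]
By Bartlett's decomposition, $\det(D/\rho)$ is a product of independent Gamma variables of shapes $1,\dots,R$. Hence $\EE\ld D=R(\log\rho+\psi_R)$, and
\begin{equation}\label{thouless}
\cI_\rho=\log\rho+\psi_R+\frac1n\,\EE\sum_{i=1}^n\log\Bigl(1+\frac1{u_i}\Bigr).
\end{equation}

It remains to compute this expectation. Multiply \eqref{eig} by $\prod_i(1+1/u_i)^{\eta}$ with $|\eta|<1$, and integrate over $(0,\infty)^n$. By Andr\'eief's identity the result is $n!\det A_\eta$, where $A_\eta$ is obtained from $A(1/\rho)$ by inserting $(1+1/u)^\eta$ in each integral. At $\eta=0$ the result is nonzero by part~(a), so $A(1/\rho)$ is invertible. The expectation in \eqref{thouless} is the logarithmic derivative of $\det A_\eta$ at $\eta=0$, namely $\tr(A^{-1}A^+)$. \qed

\section{Proof of Theorem~\ref{th:dos}}\label{sec:proof2}

The function $\Lambda(z):=\int\log(z+x)\,\mu(dx)$ is holomorphic on $\CC\setminus(-\infty,0]$. Put $\Phi(z):=n^{-1}\tr(A(z)^{-1}A^+(z))$. By \eqref{shannon} and \eqref{main},
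\begin{equation}\label{LamPhi}
\Lambda(z)=\psi_R+\Phi(z),\qquad z>0.
\end{equation}
By \eqref{thouless}, $\Phi(z)\ge0$ for $z>0$. So $\Lambda$ is bounded below as $z\downarrow0$, and $\mu(\{0\})=0$.

The integrand of \eqref{moments} is holomorphic in $u$ off the negative half-line. For $|\alpha|<\pi$, its integral along the ray $\arg u=-\alpha$ is holomorphic in the sector $|\arg z-\alpha|<\pi/2$. By Cauchy's theorem, these integrals continue one another as $\alpha$ varies. Thus $m_{j,k}$ extends holomorphically to the sector $|\arg z|<3\pi/2$ of the Riemann surface of the logarithm. Its value at $z=\lambda e^{i\pi}$ is the number $m_{j,k}(-\lambda)$ of Section~\ref{sec:results}. Since $\det A$ does not vanish identically, $\Phi$ is meromorphic in this sector, and \eqref{LamPhi} persists for $|\arg z|<\pi$.

Fix $\lambda>0$ and let $z=-\lambda+i\varepsilon$ with $\varepsilon\downarrow0$. From $\varepsilon\le|z+x|\le|z|+x$ and $\int\log(1+x)\,\mu(dx)<\infty$, we get $\Lambda(z)=O(\log(1/\varepsilon))$. This excludes a pole of $\Phi$ at $\lambda e^{i\pi}$. By dominated convergence,
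\[
\im\Phi(\lambda e^{i\pi})=\lim_{\varepsilon\downarrow0}\int\arg(x-\lambda+i\varepsilon)\,\mu(dx)=\pi\mu([0,\lambda))+\frac\pi2\,\mu(\{\lambda\}).
\]
The left hand side is real analytic in $\lambda$. Hence $\mu$ has no atom, \eqref{ids} holds, and the density is real analytic. \qed

\section{Proof of Theorem~\ref{th:snr}}\label{sec:proof3}

\subsection{Preparation}

We introduce two complex parameters. The first one, $\eta$, generates the expectation in \eqref{thouless}. The second one, $\tau$, separates the powers of $\rho$ that would otherwise merge into logarithms.

Put $z:=1/\rho$. For $\operatorname{Re}a>-1$, $\tau\in\CC$ and $0\le j<n$, let
\[
M_j(a):=\int_0^\infty\Bigl(\frac u{1+u}\Bigr)^a(1+u)^{j+\tau-1}e^{-zu}\,du .
\]
For functions $f_0,\dots,f_{n-1}$ holomorphic on $\operatorname{Re}a>-1$ and for $|\eta|\le1/4$, set
\[
\cW_\eta[f_0,\dots,f_{n-1}]:=\det\bigl[f_j^{(k)}(b+\eta)\bigr]_{j,(b,k)},
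\qquad
Z(\tau,\eta):=\cW_\eta[M_0,\dots,M_{n-1}].
\]
The function $Z$ is entire in $\tau$. Since $\Delta(u)=\det[(1+u_i)^j]$, Andr\'eief's identity and \eqref{eig2} show that $Z(0,\eta)/Z(0,0)=\EE\prod_i\theta_i^\eta$. So \eqref{thouless} reads
\begin{equation}\label{Ieta}
\cI_\rho=\log\rho+\psi_R-\frac1n\,\partial_\eta\log Z(0,\eta)\big|_{\eta=0}.
\end{equation}

In terms of Tricomi's function, $M_j(a)=\Gamma(a+1)\,U(a+1,j+\tau+1,z)$ \cite[13.4.4]{DLMF}. For $\beta\notin\mathbb Z$, the connection formula and Kummer's transformation \cite[13.2.42, 13.2.39]{DLMF} give
\[
e^{-z}U(\alpha,\beta,z)=\frac{\Gamma(\beta-1)}{\Gamma(\alpha)}\,z^{1-\beta}\,{}_1F_1(1-\alpha;2-\beta;-z)
+\frac{\Gamma(1-\beta)}{\Gamma(\alpha-\beta+1)}\,{}_1F_1(\beta-\alpha;\beta;-z).
\]
Put $g(a):=\Gamma(a+1)/\Gamma(a+1-\tau)$ and $q_l(a):=\prod_{i=0}^{l-1}(a-\tau-i)$. Writing out the two series, we obtain for $\tau\notin\mathbb Z$
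\begin{equation}\label{series}
z^je^{-z}M_j(a)=\sum_{r\ge0}z^{r-\tau}\,\Gamma(j+\tau-r)\,(-1)^r\binom ar
+\sum_{l\ge j}z^l\,\frac{(-1)^{l-j}}{(l-j)!}\,\Gamma(-l-\tau)\,q_l(a)\,g(a).
\end{equation}
For $|\tau|=1/4$, $z\le1$ and $a$ in a compact set, both series converge uniformly. Truncating them leaves an error of the order of the first omitted power of $z$.

\subsection{The leading term of the determinant}

Define
\[
T(\eta):=\cW_\eta\bigl[1,a,\dots,a^{n-m-1},\ \psi(1+a),\ a\psi(1+a),\dots,a^{m-1}\psi(1+a)\bigr].
\]

\begin{lemma}\label{lem:lead}
There is a constant $c\ne0$ such that, uniformly in $|\eta|\le1/4$ as $\rho\to\infty$,
\[
\rho^{-m(n-m)}e^{-n/\rho}Z(0,\eta)=
\begin{cases}
c\,T(\eta)+O(\rho^{-3/4})&\text{if $n$ is even},\\
c\,T(\eta)\log\rho+O(1)&\text{if $n$ is odd}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $|\tau|=1/4$. Insert \eqref{series} in the determinant $Z$ and expand by the Cauchy--Binet formula. A term is specified by $p$ distinct values of $r$ and $n-p$ distinct values of $l$, for some $0\le p\le n$. It carries the power $z^{\sum r+\sum l-p\tau}$. For a given $p$, the lowest power arises only from $r\in\{0,\dots,p-1\}$ and $l\in\{0,\dots,n-p-1\}$. Then $\sum r+\sum l=\binom n2-p(n-p)$. After dividing by $\prod_jz^j$, we get, uniformly in $\tau$ and $\eta$,
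\begin{equation}\label{expand}
e^{-nz}Z(\tau,\eta)=\sum_{p=0}^n\rho^{\,p(n-p)+p\tau}\bigl(K_p(\tau,\eta)+O(1/\rho)\bigr),
\end{equation}
where $K_p$ does not depend on $\rho$.

Let us compute $K_p$. In the matrix of coefficients, the columns $l<n-p$ vanish on the rows $j>l$, so this matrix is block triangular. One diagonal block is triangular, with diagonal entries $\Gamma(-l-\tau)$. The other is $[\Gamma(j+\tau-r)]$ with $n-p\le j<n$ and $0\le r<p$. It is evaluated by reversing its columns and using
\[
\det[\Gamma(x+i+i')]_{0\le i,i'<p}=\prod_{i<p}i!\,\Gamma(x+i).
\]
The factorials cancel the leading coefficients of the polynomials $\binom ar$, and the $q_l$ are monic. With a sign depending only on $n$ and $p$, this yields
\[
K_p=\pm\prod_{i<p}\Gamma(n-2p+1+\tau+i)\prod_{l<n-p}\Gamma(-l-\tau)\
\cW_\eta\bigl[1,\dots,a^{p-1},\,g,\dots,a^{n-p-1}g\bigr].
\]

Take $p=n-m$, and let $e:=n-2m\in\{0,1\}$. Since $m\le p$, we may replace $g$ by $g-1$ in the last $m$ entries of $\cW_\eta$. The function $(g-1)/\tau$ is holomorphic at $\tau=0$, where it equals $\psi(1+a)$. The $m$ factors $\tau$ so extracted cancel the simple poles of the $\Gamma(-l-\tau)$. The first product has a pole of order $e$ at $\tau=0$. Hence
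\[
K_{n-m}(\tau,\eta)=\tau^{-e}\widehat K(\tau,\eta),\qquad \widehat K(0,\eta)=c\,T(\eta),
\]
where $c\ne0$ and $\widehat K$ is holomorphic for $|\tau|\le1/4$.

Multiply \eqref{expand} by $\rho^{-m(n-m)-m\tau}$ and average over the circle $|\tau|=1/4$. The left hand side is entire in $\tau$, so its average is its value at $\tau=0$. On the right hand side, the remainders and the terms with $p\notin\{m,n-m\}$ are $O(\rho^{-3/4})$. If $n$ is even, the remaining term has the average $\widehat K(0,\eta)$. If $n$ is odd, the term $p=m$ is bounded, and the term $p=m+1$ is $\rho^\tau\widehat K(\tau,\eta)/\tau$. Its average is $\widehat K(0,\eta)\log\rho+\partial_\tau\widehat K(0,\eta)$.
\end{proof}

\begin{lemma}\label{lem:gas}
There is a constant $c'\ne0$ such that
\[
T(\eta)=c'\sum_{1\le x_1<\dots<x_m}\Delta(x)^2\prod_{i=1}^mw(x_i+\eta),
\]
where the sum runs over integers and equals one if $m=0$.
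\end{lemma}

\begin{proof}
Put $\psi_\eta(a):=\psi(1+a+\eta)$. The powers of $a+\eta$ and those of $a$ differ by a unitriangular transformation, so
\[
T(\eta)=\cW_0\bigl[1,\dots,a^{n-m-1},\,\psi_\eta,\dots,a^{m-1}\psi_\eta\bigr].
\]
Let $\Omega(a):=\prod_{b=0}^{R-1}(a-b)^L$, and let $\langle f\rangle$ be the sum of the residues of $f/\Omega$ at $0,\dots,R-1$. Then $\langle a^i\rangle=0$ for $i\le n-2$, and $\langle a^{n-1}\rangle=1$. The $n$ functionals $f\mapsto\langle a^if\rangle$, $0\le i<n$, are therefore independent. They are also linear combinations of the $n$ functionals $f\mapsto f^{(k)}(b)$. So we may use them to compute $\cW_0$, at the cost of a nonzero constant.

The resulting matrix is block triangular, because $\langle a^{i+j}\rangle=0$ for $i<m$ and $j<n-m$. Its block with $i\ge m$ and $j<n-m$ has determinant $\pm1$. Thus $T(\eta)$ is a nonzero constant times $\det[\langle a^{i+j}\psi_\eta\rangle]_{0\le i,j<m}$.

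Now use the expansion $\psi_\eta(a)=-\gamma+\sum_{x\ge1}\bigl(x^{-1}-(a+x+\eta)^{-1}\bigr)$. For $k\le n-2$, the constants do not contribute to $\langle a^k\psi_\eta\rangle$. The residues of $a^k/((a+x+\eta)\Omega(a))$ sum to zero, whence
\[
\langle a^k\psi_\eta\rangle=\sum_{x\ge1}\frac{(-x-\eta)^k}{\Omega(-x-\eta)}=(-1)^{k+n}\sum_{x\ge1}(x+\eta)^k\,w(x+\eta).
\]
The lemma follows from the Cauchy--Binet formula, since $\Delta$ is translation invariant.
\end{proof}

\subsection{The last step for the proof of Theorem~\ref{th:snr}}

By Lemma~\ref{lem:gas}, $T(0)\ne0$ and
\[
\frac{T'(0)}{T(0)}=\EE\sum_{i=1}^m\frac{w'(x_i)}{w(x_i)}=-L\,\EE\sum_{i=1}^m\sum_{b=0}^{R-1}\frac1{x_i+b}.
\]
The functions in Lemma~\ref{lem:lead} are holomorphic in $\eta$, so Cauchy's estimate allows us to differentiate the expansion at $\eta=0$. It follows that $\partial_\eta\log Z(0,\eta)|_{\eta=0}$ tends to $T'(0)/T(0)$. The error is $O(\rho^{-3/4})$ for even $n$ and $O(1/\log\rho)$ for odd $n$. Together with \eqref{Ieta} and $L/n=1/R$, this proves \eqref{kappa}.

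When $R=1$, we have $w(x)=x^{-L}$. The Cauchy--Binet formula gives
\[
\sum_{x_1<\dots<x_m}\Delta(x)^2\prod_{i=1}^mx_i^{-L}\Bigl(1+\frac\varepsilon{x_i}\Bigr)
=\det\bigl[\zeta(L-i-j)+\varepsilon\,\zeta(L+1-i-j)\bigr]_{0\le i,j<m}.
\]
Taking the logarithmic derivative at $\varepsilon=0$ yields \eqref{zeta}. \qed

\section{Proof of Proposition~\ref{prop:doppler}}\label{sec:proof4}

For $M>L$, let $H$ be the $M\times M$ cyclic matrix with entry $c_{t,\ell}$ in row $t$ and column $t-\ell$ modulo $M$. Once padded with zero columns, it differs from $H_M$ in a bounded number of entries. Hence $M^{-1}\EE\ld(I+\rho HH^*)\to\cI_\rho$, and it suffices to bound this quantity for each $M$.

Write $H=\sum_kg_kA_k$ with deterministic matrices $A_k$ and i.i.d.\ $\CN(0,1)$ variables $g_k$. Since distinct taps are uncorrelated and the total power is one,
\[
\sum_kA_kA_k^*=\EE HH^*=I,\qquad\sum_kA_k^*A_k=\EE H^*H=I.
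\]
Put $Q:=(I+\rho HH^*)^{-1}$, $\widetilde Q:=(I+\rho H^*H)^{-1}$ and $f(\rho):=M^{-1}\EE\tr Q$. We use Gaussian integration by parts, in the way customary for resolvents \cite{PS}. Since $\partial(H^*Q)/\partial\bar g_k=\widetilde QA_k^*Q$,
\[
\EE\tr(I-Q)=\rho\,\EE\tr(HH^*Q)=\rho\sum_k\EE\tr\bigl(A_k\widetilde QA_k^*Q\bigr).
\]
By the Cauchy--Schwarz inequality for the Frobenius norm,
\[
\sum_k\tr\bigl(A_k\widetilde QA_k^*Q\bigr)\le\Bigl(\sum_k\|A_k\widetilde Q\|_F^2\Bigr)^{1/2}\Bigl(\sum_k\|QA_k\|_F^2\Bigr)^{1/2}
=(\tr\widetilde Q^2)^{1/2}(\tr Q^2)^{1/2}.
\]
The right hand side equals $\tr Q^2$, because $H$ is square. Moreover $M^{-1}\EE\tr Q^2=f+\rho f'$. We have shown that
\[
1-f\le\rho\,(f+\rho f').
\]
For $f_0(\rho):=\EE(1+\rho|g|^2)^{-1}$, the same computation gives an equality. Consequently $\rho e^{-1/\rho}(f-f_0)$ is nondecreasing. It vanishes as $\rho\to0$, so $f\ge f_0$. The derivatives in $\rho$ of $M^{-1}\EE\ld(I+\rho HH^*)$ and of $\EE\log(1+\rho|g|^2)$ are $(1-f)/\rho$ and $(1-f_0)/\rho$. Integrating from $0$ completes the proof. \qed

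\section{Conclusion}

The memoryless Rayleigh multipath channel with a flat power delay profile and as many transmit as receive antennas is exactly solvable for every number of taps. Its stationary error covariance, mutual information, limiting spectrum and large SNR offset are all explicit. This answers the question of \cite{SSZPS} for this family of channels.

The question remains open for other families. The proof of Lemma~\ref{lem:inv} uses the equality of the tap powers to form the exponent $\tr Y$, and the equality of the antenna numbers to cancel two Jacobians. It therefore does not cover unequal gains, such as Wyner's model with attenuated neighbours, or cells with more users than antennas. For fading with memory we have only the bound of Proposition~\ref{prop:doppler}. It would be interesting to know whether, for a flat profile, the value \eqref{main} is the minimum over all Doppler spectra.

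\end{document}
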